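\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Gaussian fluctuations\\ for multinomial tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon and Pohoata showed that the tile counts in a random tiling of a large blow-up of a graph are asymptotically Gaussian, with covariance determined by the tiling laplacian. We give a short, self-contained proof. It rests on one change of variables: shift the tile counts by an integer vector which preserves the vertex multiplicities. Used once, this gives concentration. Used again, it gives the Laplace transform of the limit.

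The proof needs no estimate of the partition function. It gives convergence of all moments, and it applies to all feasible densities, including those on the boundary of the feasible cone.
\end{abstract}

\section{Introduction}

Gaussian fluctuations are expected in many random tiling models, but they are usually hard to establish. For dominos in the plane, the proof in \cite{Kenyon} depends on Kasteleyn's determinantal formulas \cite{Kast}, which are not available for general tiles. The \emph{multinomial tiling model} of Kenyon and Pohoata \cite{KP} is an exception: it has a Gaussian limit on every finite graph and for every set of tiles. It has since led to limit shapes for dimers in all dimensions \cite{KW} and to asymptotics for colored multiwebs \cite{Meng}.

The Gaussian limit is derived in \cite{KP} in three steps. A saddle point gives the mean. The covariance comes from the change in the mean when one tile is removed. Finally, the limit law is identified by conditioning a Gaussian vector on linear constraints. The last two steps call for estimates which are not written out there. One subtracts two quantities of order $K$, the number of tiles, and needs the difference to within $o(1)$. The other conditions on an event whose probability tends to zero.

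The law of the tile counts is known in statistics as the conditional Poisson, or $A$-hypergeometric, distribution, and its normal approximation is classical; see Haberman \cite{Hab}. The arguments closest to ours are those of Takayama, Kuriki and Takemura \cite{TKT} and Shah \cite{Shah}. They treat multiplicities growing along a ray, by applying Stirling's formula to the terms of the partition function and then controlling the sum. General conditional central limit theorems have been proved with characteristic functions \cite{Holst} and with Stein's method \cite{DT}.

Here we only compare the probabilities of two vectors of tile counts with each other, so the normalizing constant cancels. The proof of the Gaussian limit uses no Stirling formula, Riemann sum, Fourier inversion or local limit theorem, and the covariance needs no separate computation.

We recall the model. Let $\G=(V,E)$ be a finite graph and $T$ a finite set of \emph{tiles}. A tile $t$ is a multiset of vertices, containing $v$ with multiplicity $t_v$, and has a weight $w_t>0$. As in \cite{KP}, all tiles have the same size $\sum_vt_v=\delta\ge1$ (tiles of unequal sizes are padded there with a dummy vertex). Given multiplicities $\N=(N_v)_{v\in V}$, the blow-up $\G_\N$ has $N_v$ vertices above each $v$. A \emph{lift} of $t$ is a choice of $t_v$ of these for each $v$. An \emph{$\N$-fold tiling} is a partition of the vertices of $\G_\N$ into lifts of tiles, and $\N\ne0$ is \emph{feasible} if one exists. Every such tiling has $K=\sum_vN_v/\delta$ tiles. Its weight is the product of the weights of its tiles, and $Z(w,\N)$ is the total weight of all tilings. We choose a tiling with probability proportional to its weight, and let $X_t$ be the number of lifts of $t$ that it uses.

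\subsection{Results}

In Theorem \ref{main} we prove the main theorem of Kenyon and Pohoata \cite[Theorem 5.1]{KP}. If $K\to\infty$ and $\N/K\to\alpha$, then $X=(X_t)_{t\in T}$, centered and divided by $\sqrt K$, tends to a Gaussian with covariance
$$C-CD^*\Delta^{-1}DC.$$
Here $D$ is the incidence matrix, $C$ is the diagonal matrix of critical weights, and $\Delta=DCD^*$ is the tiling laplacian. We assume nothing about $\alpha$, the speed of convergence to $\alpha$, or the rank of $D$. The formula of \cite{KP} for the growth rate of $Z(w,\N)$ follows as a by-product (Corollary \ref{growth}). We do not revisit their applications to the Coulomb gas and to crystallization.

Section \ref{comb} sets up the objects in the statement, and Section \ref{fluct} contains the proof. No result of \cite{KP} is assumed.

The ingredients are old; our contribution is to combine them in Lemma \ref{tail} and Theorem \ref{main}. Describing the critical weights by maximum entropy goes back to Birch \cite{Birch}. Sums without cancellation are the conformal decompositions of Rockafellar \cite{Rock}, and our use of them is modeled on proximity theorems in integer programming \cite{CGST,HS}. The shifts are the moves of Diaconis and Sturmfels \cite{DS}. Identity (\ref{shift}) is a discrete Cameron--Martin formula \cite{CM}, and finding a Gaussian limit by a change of variables is familiar from random matrix theory \cite{Joh}.

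\section{Combinatorics}\label{comb}

\subsection{Tile counts}

The \emph{incidence matrix} $D:\R^T\to\R^V$ has entries $D_{v,t}=t_v$, and $D^*$ is its transpose. The possible values of $X$ form the set
$$F=\{k\in\Z_{\ge0}^T: Dk=\N\}.$$
We count the tilings with $X=k$ as in \cite{KP}. If the tiles of each type are numbered, the vertices above $v$ can be distributed among the tiles in $N_v!/\prod_t(t_v!)^{k_t}$ ways. Each tiling has $\prod_tk_t!$ numberings. So the tilings with $X=k$ have total weight
\begin{equation}\label{count}
\N!\,\prod_t\frac{c_t^{k_t}}{k_t!},\qquad\text{where}\quad c_t=\frac{w_t}{\prod_vt_v!},\quad \N!=\prod_vN_v!.
\end{equation}

\subsection{Sums without cancellation}

\begin{lemma}\label{signs}
Let $W\subset\R^d$ be a subspace defined by equations with integer coefficients. There is a finite set $S$ of nonzero integer vectors in $W$ such that every $y\in W$ can be written as
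$$y=\sum_{z\in S}a_zz,\qquad\text{with } a_z\ge0\text{ and } |y_i|=\sum_{z\in S}a_z|z_i|\text{ for all }i.$$
In particular each $a_zz_i$ lies between $0$ and $y_i$.
\end{lemma}

\begin{proof}
In each closed orthant, the points of $W$ with $\|y\|_1=1$ form a (possibly empty) polytope with rational vertices. Let $S$ consist of all these vertices, with denominators cleared. Write $y$ using only the vertices from one orthant containing it.
\end{proof}

\subsection{Critical gauge}

Let $\A\subset\R^V$ be the convex hull of the columns of $D$. It contains $\N/K$ for every feasible $\N$, and all limits of such vectors. For $\alpha\in\A$ let
$$Q(\alpha)=\{q\in\R_{\ge0}^T: Dq=\alpha\}.$$
Since every column of $D$ sums to $\delta$, this is a nonempty polytope of probability vectors. The function
$$H(q)=\sum_tq_t\log\frac{c_t}{q_t},$$
in which terms with $q_t=0$ are zero, is continuous and strictly concave. Its unique maximizer $p(\alpha)$ on $Q(\alpha)$ is the vector of \emph{critical weights}.

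\begin{lemma}\label{gauge}
Let $\alpha,\alpha'\in\A$, and let $p=p(\alpha)$ and $p'=p(\alpha')$.
\begin{enumerate}
\item[(a)] If $p_t=0$, then $q_t=0$ for all $q\in Q(\alpha)$.
\item[(b)] There is an $x\in\R_{>0}^V$ such that $p_t=c_t\prod_vx_v^{t_v}$ whenever $p_t>0$.
\item[(c)] $\|p'-p\|_1\le M\|\alpha'-\alpha\|_1$, where $M$ depends only on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the derivative of $H$ at $p$ in the direction $q-p$ would be $+\infty$.

(b) Discard the tiles with $p_t=0$. The derivative of $H$ at $p$ then vanishes along $\ker D$. Vectors in $\ker D$ have coordinate sum zero, so $(\log(p_t/c_t))_t$ is orthogonal to $\ker D$. It therefore has the form $D^*(\log x)$.

(c) Lemma \ref{signs}, applied to $W=\{(y,Dy):y\in\R^T\}$, gives a sum without cancellation
$$(p'-p,\ \alpha'-\alpha)=\sum a_z\,(z,Dz).$$
Suppose that some term has $a_z>0$ and $Dz=0$, and let $u=a_zz/2\ne0$. Replacing $p,p'$ by $p+u,\,p'-u$ moves each pair $p_t,p'_t$ toward its midpoint or leaves it fixed. The new vectors lie in $Q(\alpha)$ and $Q(\alpha')$. Each summand of $H$ is strictly concave, so $H(p+u)+H(p'-u)>H(p)+H(p')$, a contradiction. Thus $\|Dz\|_1\ge1$ whenever $a_z>0$. This gives $\sum a_z\le\|\alpha'-\alpha\|_1$, and we take $M=\max\|z\|_1$.
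\end{proof}

In \cite{KP} the critical weights are defined as the vector $q\in Q(\alpha)$ of the form $q_t=c_t\prod_vx_v^{t_v}$, with $x$ positive. When such a $q$ exists, it equals $p$. Indeed $p$ is then positive by (a), and $\log p-\log q\in\Im D^*$ by (b). Hence $\sum_t(p_t-q_t)(\log p_t-\log q_t)=0$, which forces $p=q$. On the boundary of $\A$ such a $q$ need not exist (see Section \ref{example}), but $p$ is still defined.

\section{Shifts and fluctuations}\label{fluct}

\subsection{Shifting the tile counts}

Fix a feasible $\N$ and put
$$\lambda=K\,p(\N/K),$$
so that $X-\lambda\in\ker D$. For $k\in\Z_{\ge0}^T$ let $\pi(k)=\prod_t\lambda_t^{k_t}/k_t!$, with $0^0=1$. Let $\pi(k)=0$ if $k$ has a negative coordinate. When $\lambda_t>0$ and $j\ge1$,
\begin{equation}\label{step}
\text{lowering $k_t$ from $j$ to $j-1$ multiplies $\pi(k)$ by $j/\lambda_t$,}
\end{equation}
and the reverse step multiplies it by $\lambda_t/j$.

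Let $k\in F$, and apply Lemma \ref{gauge} at the point $\N/K$. By (a), $k_t=0$ whenever $\lambda_t=0$. By (b), $\prod_t\lambda_t^{k_t}=K^K\prod_vx_v^{N_v}\prod_tc_t^{k_t}$. Comparing with (\ref{count}), we see that $\Pr(X=k)$ is proportional to $\pi(k)$ on $F$.

For an integer vector $z\in\ker D$, define the random variable
$$R_z=\frac{\pi(X-z)}{\pi(X)}.$$
Substituting $k+z$ for $k$ in the sum $\sum_{k\in F}\pi(k-z)f(k)$ gives, for any function $f$,
\begin{equation}\label{shift}
\E[R_z\,f(X)]=\E\big[f(X+z)\,\mathbf 1_{\{X+z\ge0\}}\big].
\end{equation}
In particular $\E[R_z]\le1$.

\subsection{Concentration}

If $X$ is far from $\lambda$, then one of finitely many shifts makes it much more likely. Since $\E[R_z]\le1$, this can only happen rarely. To make this precise, let $S$ be the set given by Lemma \ref{signs} for $W=\ker D$, and let $L=\sum_{z\in S}\|z\|_\infty$. Both depend only on $D$.

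\begin{lemma}\label{tail}
For every feasible $\N$, every tile $t$ and every integer $r\ge1$,
$$\Pr\Big(|X_t-\lambda_t|>2Lr\big\lceil\sqrt{\lambda_t}\,\big\rceil\Big)\le|S|\,2^{-r}.$$
\end{lemma}

\begin{proof}
If $\lambda_t=0$ then $X_t=0$, so assume $\lambda_t>0$. Let $n=\lceil\sqrt{\lambda_t}\,\rceil$ and $m=rn$, and suppose that $|X_t-\lambda_t|>2Lm$. Write $X-\lambda=\sum_{z\in S}a_zz$ without cancellation. Some $z\in S$ has $z_t\ne0$ and $a_z>2m$. For this $z$ and every tile $s$, the number $2mz_s$ lies between $0$ and $X_s-\lambda_s$. In particular $z_s=0$ if $\lambda_s=0$.

Walk from $X$ to $X-mz$ by unit steps. Each step moves some coordinate $s$ toward $\lambda_s$, and stops at least $m$ short of it. By (\ref{step}), it multiplies $\pi$ either by $j/\lambda_s$ with $j\ge\lambda_s+m$, or by $\lambda_s/j$ with $1\le j\le\lambda_s-m$. In both cases the factor is at least $1+m/\lambda_s$. At least $m$ of the steps are in coordinate $t$, so by Bernoulli's inequality
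$$R_{mz}\ge\Big(1+\frac m{\lambda_t}\Big)^{nr}\ge\Big(1+\frac{mn}{\lambda_t}\Big)^r\ge2^r.$$
For each fixed $z\in S$, Markov's inequality gives $\Pr(R_{mz}\ge2^r)\le2^{-r}$. Now sum over $z\in S$.
\end{proof}

\subsection{Gaussian fluctuations}

Let $\alpha\in\A$ and $p=p(\alpha)$. Let $C$ be the diagonal matrix with entries $p_t$, and let $\Delta=DCD^*$ be the \emph{tiling laplacian}. We write $\Delta^{-1}$ for its inverse on $\Im\Delta$, extended by zero on $\ker\Delta$, and put
$$\K=D^*\Delta^{-1}D,\qquad\Sigma=C-C\K C.$$

\begin{thm}\label{main}
Let $\N$ run through feasible multiplicities with $K\to\infty$ and $\N/K\to\alpha$. Then $Y=(X-\lambda)/\sqrt K$ converges in distribution, and with all moments, to the centered Gaussian with covariance matrix $\Sigma$. In particular
$$\E[X_t]=Kp_t+o(K),\qquad \Cov(X_s,X_t)=Kp_s(I-C\K)_{t,s}+o(K).$$
The center $\lambda$ can be replaced by $Kp$ if and only if $\N-K\alpha=o(\sqrt K)$.
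\end{thm}

\begin{proof}
By Lemma \ref{gauge}(c), $\lambda/K\to p$. Lemma \ref{tail} then shows that every absolute moment of $Y$ stays bounded, and that $Y_t\to0$ in probability if $p_t=0$. So it suffices to identify the limit $Y^\infty$ of any subsequence which converges in distribution. This limit takes values in
$$U=\{y\in\ker D:\ y_t=0\text{ whenever }p_t=0\}.$$
For $h,y\in\R^T$ write $\langle h,y\rangle=\sum_{t:\,p_t>0}h_ty_t/p_t$.

Fix $h\in U$. The space $U$ has a basis of integer vectors. Rounding the coefficients of $\sqrt Kh$ in this basis gives integer vectors $z\in U$ with $z/\sqrt K\to h$. Suppose that $Y$ lies in a fixed bounded set. The walk from $X$ to $X-z$ has $O(\sqrt K)$ steps, all in coordinates with $p_t>0$. At each step $j=\lambda_t+O(\sqrt K)$ in (\ref{step}), so $\log(j/\lambda_t)=(j-\lambda_t)/\lambda_t+O(1/K)$. Summing these arithmetic progressions gives, for either sign of $z_t$,
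\begin{align*}
\log R_z&=\sum_{t:\,p_t>0}\frac{z_t(X_t-\lambda_t)-\frac12z_t(z_t-1)}{\lambda_t}+O(K^{-1/2})\\
&=\langle h,Y\rangle-\tfrac12\langle h,h\rangle+o(1),
\end{align*}
uniformly on the bounded set.

Apply (\ref{shift}) to $f(k)=g((k-\lambda)/\sqrt K)$, where $g\ge0$ is continuous with compact support. For large $K$ the indicator can be dropped: if $p_t=0$ then $z_t=0$, and if $p_t>0$ then $f(X+z)\ne0$ forces $X_t+z_t=\lambda_t+O(\sqrt K)>0$. In the limit we get
$$\E\big[e^{\langle h,Y^\infty\rangle-\frac12\langle h,h\rangle}g(Y^\infty)\big]=\E[g(Y^\infty+h)].$$
Let $g$ increase to $1$. By monotone convergence,
\begin{equation}\label{laplace}
\E\big[e^{\langle h,Y^\infty\rangle}\big]=e^{\frac12\langle h,h\rangle}\qquad\text{for all }h\in U.
\end{equation}
Thus $Y^\infty$ is the standard Gaussian on $U$ for the inner product $\langle\cdot,\cdot\rangle$.

It remains to write this in coordinates. Given $\xi\in\R^T$, let
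$$h=\Sigma\xi=C(\xi-D^*\phi),\qquad\text{where }\phi=\Delta^{-1}DC\xi.$$
Since $\Im\Delta=\Im(DC^{1/2})=\Im(DC)$, we have $\Delta\phi=DC\xi$. Hence $Dh=0$ and $h\in U$. For $y\in U$ we have $\langle h,y\rangle=(\xi-D^*\phi)\cdot y=\xi\cdot y$. So (\ref{laplace}) reads $\E[e^{\xi\cdot Y^\infty}]=e^{\frac12\xi\cdot\Sigma\xi}$, as required.

Finally, if $\N-K\alpha=o(\sqrt K)$ then $\lambda-Kp=o(\sqrt K)$ by Lemma \ref{gauge}(c). This condition is also necessary for centering at $Kp$, because $D(X-Kp)=\N-K\alpha$ while $DY^\infty=0$.
\end{proof}

\subsection{Growth rate}

\begin{cor}\label{growth}
In the setting of Theorem \ref{main}, with $x$ as in Lemma \ref{gauge}(b),
$$\lim_{K\to\infty}\frac1K\log\Big(\frac{K!}{\N!}Z(w,\N)\Big)=H(p)=-\sum_v\alpha_v\log x_v.$$
\end{cor}

\begin{proof}
By (\ref{count}) and the crude estimate $\log j!=j\log j-j+O(\log(j+2))$,
$$\frac{K!}{\N!}Z(w,\N)=\sum_{k\in F}e^{KH(k/K)+O(\log K)}.$$
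There are at most $(K+1)^{|T|}$ terms, and each has $H(k/K)\le H(\lambda/K)$, which tends to $H(p)$. By Lemma \ref{tail} there is a $k\in F$ with $k=\lambda+O(\sqrt K)$, and for this term $H(k/K)\to H(p)$. This proves the first equality. The second follows from Lemma \ref{gauge}(b) and $Dp=\alpha$.
\end{proof}

When $p$ is positive, the tiling polynomial $P(x)=\sum_tc_t\prod_vx_v^{t_v}$ equals $1$ at this $x$. We recover the formula $\log P(x)-\sum_v\alpha_v\log x_v$ of \cite{KP}.

\subsection{Example}\label{example}

Take the vertices $0,1,\dots,5$ and the dimers $01,02,03,04,05,12,23,34,45$, with $\alpha_v=1/3$ for all $v$. This is an endpoint of the family in \cite[Section 3.4]{KP}. Comparing the total density at even and at odd vertices shows that $q_{02}=q_{04}=0$ for every $q\in Q(\alpha)$. So there is no positive saddle point.

Theorem \ref{main} still applies, to any feasible sequence with $\N/K\to\alpha$. The other seven dimers form two squares sharing the edge $03$. Each of them lies in a perfect matching, so $p$ is positive on them by Lemma \ref{gauge}(a). The limit is a nondegenerate Gaussian on the plane $U$ spanned by the alternating sums around the two squares.

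\section{Further directions}

\begin{enumerate}
\item The constants $|S|$ and $L$ in Lemma \ref{tail} do not depend on $w$ or $\N$, but they can grow quickly with $\G$. For dimers in a box in $\Z^d$, how fast can the box grow with the multiplicity while the fluctuations remain Gaussian?

\item Tiles with $p_t=0$ are invisible on the scale $\sqrt K$. What are the possible joint limit laws of their counts on the finer scales $\lceil\sqrt{\lambda_t}\,\rceil$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Birch} M.~W. Birch, Maximum likelihood in three-way contingency tables, \emph{J. Roy. Statist. Soc. Ser. B} 25 (1963), 220--233.

\bibitem{CM} R.~H. Cameron and W.~T. Martin, Transformations of Wiener integrals under translations, \emph{Ann. of Math.} 45 (1944), 386--396.

\bibitem{CGST} W. Cook, A.~M.~H. Gerards, A. Schrijver and \'E. Tardos, Sensitivity theorems in integer linear programming, \emph{Math. Programming} 34 (1986), 251--264.

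\bibitem{DT} P.~S. Dey and G. Terlov, Stein's method for conditional central limit theorem, arXiv:2109.09274.

\bibitem{DS} P. Diaconis and B. Sturmfels, Algebraic algorithms for sampling from conditional distributions, \emph{Ann. Statist.} 26 (1998), 363--397.

\bibitem{Hab} S.~J. Haberman, \emph{The Analysis of Frequency Data}, University of Chicago Press, 1974.

\bibitem{HS} D.~S. Hochbaum and J.~G. Shanthikumar, Convex separable optimization is not much harder than linear optimization, \emph{J. ACM} 37 (1990), 843--862.

\bibitem{Holst} L. Holst, Two conditional limit theorems with applications, \emph{Ann. Statist.} 7 (1979), 551--557.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem{Kast} P.~W. Kasteleyn, The statistics of dimers on a lattice I, \emph{Physica} 27 (1961), 1209--1225.

\bibitem{Kenyon} R. Kenyon, Dominos and the Gaussian free field, \emph{Ann. Probab.} 29 (2001), 1128--1137.

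\bibitem{KP} R. Kenyon and C. Pohoata, The multinomial tiling model, \emph{Ann. Probab.} 50 (2022); arXiv:2104.03205. Numbering refers to the arXiv version.

\bibitem{KW} R. Kenyon and C. Wolfram, The multinomial dimer model, arXiv:2506.12171.

\bibitem{Meng} C. Meng, Asymptotics of the partial $n$-fold dimer model, arXiv:2412.04607.

\bibitem{Rock} R.~T. Rockafellar, The elementary vectors of a subspace of $R^N$, in \emph{Combinatorial Mathematics and its Applications}, University of North Carolina Press, 1969, 104--127.

\bibitem{Shah} A. Shah, Limits of polyhedral multinomial distributions, arXiv:2303.15593.

\bibitem{TKT} N. Takayama, S. Kuriki and A. Takemura, $A$-hypergeometric distributions and Newton polytopes, \emph{Adv. in Appl. Math.} 99 (2018), 109--133; arXiv:1510.02269.

\end{thebibliography}

\end{document}
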